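# A short proof of free boundary regularity in optimal partial transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Indrei proved that, away from the common region, the free boundaries in quadratic optimal partial transport are $C^{1,\alpha}$ outside an $\mathcal H^{n-2}$ $\sigma$-finite subset of the fixed boundary. We give a short proof that uses nothing from transport theory except Kantorovich duality. Its main step compares the volumes of two convex sublevel sets of the duality gap. The proof needs no strict convexity, and it shows that the free boundary is $C^{1,\alpha}$ at Indrei's exceptional points as well.

## 1. Introduction

Let $\Omega,\Lambda\subset\mathbb R^n$, $n\ge2$, be bounded open convex sets. Let $f$ and $g$ be positive densities on $\Omega$ and $\Lambda$, extended by zero, with
$$\kappa^{-1}\le f(x)/g(y)\le\kappa\qquad(x\in\Omega,\ y\in\Lambda).$$
Fix $0<m\le\min(\|f\|_1,\|g\|_1)$. Let $\gamma$ minimize $\int|x-y|^2\,d\gamma$ among nonnegative measures of mass $m$ whose marginals are at most $f$ and $g$. The active regions are $U\cap\Omega$ and $V\cap\Lambda$, where
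$$U=(\Omega\cap\Lambda)\cup\bigcup_{(x,y)\in\operatorname{spt}\gamma}B_{|x-y|}(y),\qquad V=(\Omega\cap\Lambda)\cup\bigcup_{(x,y)\in\operatorname{spt}\gamma}B_{|x-y|}(x).$$
In [F, I] the unions run over a dense subset of $\operatorname{spt}\gamma$, which gives the same open sets. The **free boundaries** are
$$\mathcal F_\Omega=\overline{\partial U\cap\Omega},\qquad \mathcal F_\Lambda=\overline{\partial V\cap\Lambda}.$$

If $m\le\|\min(f,g)\|_1$, then $\gamma$ lives on the diagonal and both free boundaries lie in $\partial(\Omega\cap\Lambda)$, so there is nothing to prove. We assume from now on that $m>\|\min(f,g)\|_1$.

### Known results

For strictly convex domains separated by a hyperplane, Caffarelli and McCann [CM] proved that the free boundaries are $C^{1,\alpha}_{\rm loc}$ outside an exceptional subset of the fixed boundary. For overlapping strictly convex domains, Figalli [F] proved $C^1$ regularity away from $\partial(\Omega\cap\Lambda)$. Indrei's main theorem [I, Corollary 3.15 and Theorem 4.9] has two parts.

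1. If the domains are strictly convex, then $\partial U\cap\Omega$ and $\partial V\cap\Lambda$ are $C^{1,\alpha}_{\rm loc}$ away from $\partial(\Omega\cap\Lambda)$.
2. If they are uniformly convex and $C^{1,1}$, then $\mathcal F_\Lambda$ is $C^{1,\alpha}_{\rm loc}$ up to $\partial\Lambda$, away from $\partial(\Omega\cap\Lambda)$ and from an explicit set $S$. This set is relatively closed in $\partial\Lambda\setminus\partial\Omega$ and $\mathcal H^{n-2}$ $\sigma$-finite. If $\overline\Omega\cap\overline\Lambda=\emptyset$, it is compact and $\mathcal H^{n-2}$ finite. The symmetric statement holds for $\mathcal F_\Omega$.

The set $S$ lies where the free boundary meets the fixed boundary, a locus written $\partial V_m\cap\partial\Lambda$ in [I]. It consists of the points $y\in(\mathcal F_\Lambda\cap\partial\Lambda)\setminus\partial\Omega$ such that, for some $x$ with $(x,y)\in\operatorname{spt}\gamma$, either

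- **(i)** $U\cap\Omega$ fails to be locally convex at $x$, or
- **(ii)** $x-y$ is a nonzero outer normal to $\Lambda$ at $y$ (a *nontransverse* point).

Indrei keeps only some of the points of type (ii). This makes no difference, since we show that there are none.

Indrei and Nurbekyan [IN] later replaced uniform convexity by strict convexity in the dimension estimate. Chen and Liu [CL] removed strict convexity for the part of the free boundary inside separated domains, and remarked that their argument extends to overlapping ones. For smoother data, Chen, Liu and Wang [CLW2] proved $C^{2,\alpha}$ regularity inside the domains.

The $C^{1,\alpha}$ proofs in [CM, I, CL] all rest on Caffarelli's interior theory and his boundary method [C]. They use centred sections, localization through extreme points of a contact set, and geometric decay of sections. The estimates of $S$ in [I, IN] also need rectifiability theorems for shadow boundaries.

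### What is new

Put
$$N=2n+2,\qquad K=2nN(4N)^n\kappa,\qquad \alpha=\frac1{K-1}.$$

**Theorem.** *For bounded open convex sets $\Omega$ and $\Lambda$, the following statements hold, as do those obtained by exchanging the two domains.*

**(a)** *Near every point of $\mathcal F_\Lambda\setminus\overline\Omega$, including points of $\partial\Lambda$, we have $\partial V\cap\Lambda=M\cap\Lambda$, where $M$ is a $C^{1,\alpha}$ hypersurface of $\mathbb R^n$ through that point.*

**(b)** *The remaining set $\mathcal F_\Lambda\cap\overline\Omega$ lies in $\partial(\Omega\cap\Lambda)$ if $\Omega\cap\Lambda\ne\emptyset$. If $\Omega\cap\Lambda=\emptyset$, it lies in $\partial\Omega\cap\partial\Lambda$, and it is empty when $\partial\Omega$ is $C^1$.*

**(c)** *If $\partial\Lambda$ is $C^1$, then $S$ is compact and $\mathcal H^{n-2}(S)<\infty$, whether or not the domains overlap.*

This contains both parts of Indrei's theorem, under weaker hypotheses. By (a), the free boundary is regular on $S$ too. We prove (c) in order to recover Indrei's assertions about the set $S$ itself. As in [I], no regularity is claimed on $\partial(\Omega\cap\Lambda)$.

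The proof uses no regularity theory for the Monge–Ampère equation and no result from the papers above. A volume count excludes nontransverse points (§3). A second volume count gives a four-point inequality (§4). Integrating that inequality along segments gives the Hölder estimate (§5).

**Borrowed ideas.** The dual formulation with a point at infinity and the use of interior balls come from [CM]. The last step of Lemma 1 parallels [I, Proposition 4.4]. Direct mass comparisons are used for boundary regularity in [JS, FJ]. In complete transport, estimates like our four-point inequality are known consequences of Caffarelli's theory (compare [CLW1]). Here the inequality is proved first and regularity is deduced from it. That deduction follows the idea of Forzani and Maldonado [FM] for passing from the engulfing property to $C^{1,\alpha}$ regularity.

**Conventions.** We write $|\cdot|$ also for Lebesgue measure, and put $R=\operatorname{diam}(\Omega\cup\Lambda)$. Positive constants $c,C$ may depend on the fixed transport problem. Every statement below has a mirror image, with $\Omega$ and $\Lambda$ exchanged, which we use freely.

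## 2. Duality

We use Kantorovich duality in the following form [Sa, Proposition 1.11 and Theorem 1.39]. For a continuous cost on a product of compact metric spaces, and marginals of equal finite mass, there are continuous functions $a,b$ such that $a(x)+b(y)$ is at most the cost, with equality on the support of every optimal coupling.

Add an isolated point $\infty$ of mass $\|g\|_1-m$ to $\overline\Omega$, and one of mass $\|f\|_1-m$ to $\overline\Lambda$. Extend the cost $\frac12|x-y|^2$ by zero. Extend $\gamma$ to a coupling by pairing all unused mass with $\infty$. This coupling is optimal, because any competitor restricts to a partial plan of mass at least $m$, which can be scaled down to mass $m$.

Put $\phi=-a-b(\infty)$, $\psi=-b-a(\infty)$ and $\lambda=-a(\infty)-b(\infty)$. All three are nonnegative, and
$$D(x,y):=\phi(x)+\psi(y)+\tfrac12|x-y|^2-\lambda\ \ge0\quad\text{on }\overline\Omega\times\overline\Lambda,$$
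with equality on $\operatorname{spt}\gamma$. Also, $\phi$ and $\psi$ vanish on the supports of the unused masses. Define on all of $\mathbb R^n$
$$\Phi(x)=\max_{y\in\overline\Lambda}\Big(\lambda-\psi(y)-\tfrac12|x-y|^2\Big),\qquad 
\Psi(y)=\max_{x\in\overline\Omega}\Big(\lambda-\phi(x)-\tfrac12|x-y|^2\Big).$$

We may assume that $\phi=\max(\Phi,0)$ on $\overline\Omega$ and $\psi=\max(\Psi,0)$ on $\overline\Lambda$. Indeed, make these two replacements in turn. Each lowers a potential and preserves all the properties above. The second can only raise $\Phi$ and keeps $\Phi\le\phi$, so it preserves the first identity.

Let $\Gamma$ be the compact set $\{D=0\}$. Call $x$ and $y$ **partners** if $(x,y)\in\Gamma$. We record four facts.

**(F1)** A point $x\in\overline\Omega$ has a partner exactly when $\Phi(x)\ge0$, in particular when $\phi(x)>0$. Its partners are then the maximizers in the definition of $\Phi(x)$.

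**(F2)** If $\phi>0$ on a Borel set $P\subset\overline\Omega$, and a Borel set $P'$ contains all partners of points of $P$, then $|P|\le\kappa|P'|$. Indeed, all the mass in $P$ is transported, so $\int_Pf\le\int_{P'}g$.

**(F3)** Partners are at distance at most $\rho:=\sqrt{2\lambda}$, and $\rho>\operatorname{dist}(\Omega,\Lambda)$. For the second claim, our assumption on $m$ shows that $\gamma$ is not concentrated on the diagonal. So there are partners $x\ne y$ in the open sets $\Omega$ and $\Lambda$, and $\operatorname{dist}(\Omega,\Lambda)<|x-y|\le\rho$.

**(F4)** The function $D$ is convex in each variable separately, because $\phi+\frac12|\cdot|^2$ and $\psi+\frac12|\cdot|^2$ are maxima of convex functions. Expanding the squares gives
$$(x-x')\cdot(y-y')=D(x,y')+D(x',y)-D(x,y)-D(x',y').\tag{1}$$

## 3. There are no nontransverse points

**Lemma 1.** *If $x_0\ne y_0$ are partners and $\psi(y_0)=0$, then $y_0$ is not the point of $\overline\Lambda$ nearest to $x_0$.*

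*Proof.* Suppose it is, and put $e=x_0-y_0$. Then $e\cdot(y-y_0)\le0$ on $\overline\Lambda$. For $(x,y)\in\Gamma$, the inequality $D(x,y)\le D(x,y_0)$ and $\psi(y_0)=0$ give $|x-y|\le|x-y_0|$. Squaring and rearranging,
$$\tfrac12|y-y_0|^2+|e\cdot(y-y_0)|\le(x-x_0)\cdot(y-y_0).$$
If $|x-x_0|<r$, it follows that $|y-y_0|\le2r$ and $|e\cdot(y-y_0)|\le2r^2$. So the partners of points in $B_r(x_0)$ lie in a set of volume $O(r^{n+1})$.

On the open convex set $G=\Omega\cap B_\rho(y_0)$ we have $\phi>0$, since $D(\cdot,y_0)\ge0$. Suppose $G\neq\emptyset$. Then $x_0\in\overline\Omega\cap\overline{B_\rho(y_0)}=\overline G$, so $|G\cap B_r(x_0)|\ge cr^n$ for small $r$. This contradicts (F2).

Hence $G=\emptyset$, that is, $\operatorname{dist}(y_0,\Omega)\ge\rho\ge|e|$. So $|e|=\rho$, and $x_0$ is the point of $\overline\Omega$ nearest to $y_0$. Thus $e\cdot(x-x_0)\ge0$ on $\Omega$, and $e\cdot(x-y)\ge|e|^2$ on $\Omega\times\Lambda$. This gives $\operatorname{dist}(\Omega,\Lambda)\ge\rho$, contradicting (F3). ∎

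For any partners $x\neq y$, the lemma gives
$$\tfrac12\operatorname{dist}(x,\Lambda)^2<\psi(y)+\tfrac12|x-y|^2=\lambda-\phi(x).$$
So there is a closed ball in $\Lambda$ on which $\frac12|x-\cdot|^2<\lambda-\phi(x)$, and the same ball works for nearby $x$. Likewise $\operatorname{dist}(x,\Lambda)<\rho$ for every $x$ that has a partner, trivially so if $x$ is its own partner. Compactness of $\Gamma$ now gives two uniform statements.

**(F5)** There is $r_0>0$ such that $\Lambda\cap B_\rho(x)$ contains a ball of radius $r_0$ whenever $x\in\overline\Omega$ has a partner.

**(F6)** For each $\delta>0$ there is $r_\delta>0$ such that the convex set
$$L(x)=\{y\in\overline\Lambda:\ \tfrac12|x-y|^2\le\lambda-\phi(x)\}$$
contains a ball of radius $r_\delta$ whenever $x$ has a partner at distance at least $\delta$.

## 4. The four-point inequality

We need two elementary properties of convex bodies.

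**Lemma 2.** *Let $A\subset\mathbb R^n$ be compact and convex, with nonempty interior.*

*(a) There is a compact set $A'\subset A$ with $|A'|=2^{-n}|A|$ and the following property. If $z\in A'$ and $p\cdot(x-z)\le h$ for all $x\in A$, then $|p\cdot(x-x')|\le Nh$ for all $x,x'\in A$.*

*(b) For every affine function $\ell$ and every $t>0$,*
$$\big(\operatorname{osc}_A\ell\big)\,\big|A\cap\{|\ell|\le t\}\big|\le2nt\,|A|.$$

*Proof.* (a) Put the origin at the centroid of a simplex of maximal volume in $A$. By maximality, the barycentric coordinates $\theta_i$ of any $x\in A$ are at most $1$. Those of $-x/n$ are $(1-\theta_i)/n\ge0$, so $-x/n\in A$. Take $A'=\frac12A$. For $z\in A'$ and $x\in A$,
$$z+\frac{z-x}{2n+1}=\frac{n+1}{2n+1}\,(2z)+\frac n{2n+1}\Big(-\frac xn\Big)\in A.$$
The hypothesis therefore gives $-(2n+1)h\le p\cdot(x-z)\le h$ on $A$.

(b) We may assume $|\nabla\ell|=1$. Consider a slice $A\cap\{\ell=s\}$ of area $\sigma$. Join it to a maximum point and to a minimum point of $\ell$ on $A$. The two cones have total volume $\frac\sigma n\operatorname{osc}_A\ell\le|A|$. Now integrate over $|s|\le t$. ∎

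**Proposition 3.** *There is $\varepsilon>0$ with the following property. Let $x_0,x\in\overline\Omega$ and $y_0,y\in\overline\Lambda$. Suppose that $x_0$ and $y_0$ each have a partner, not necessarily each other, and that*
$$\max\{D(x_0,y_0),\,D(x,y_0),\,D(x_0,y)\}\le h\le\varepsilon\,\big(\operatorname{diam}\{x_0,y_0,x,y\}\big)^2.$$
*Then*
$$|(x-x_0)\cdot(y-y_0)|\le Kh.$$

*Proof.* We take $\varepsilon\le R^{-2}$, so that $h\le1$. We may assume $h>0$: the case $h=0$ follows by a limit, or is trivial if the four points coincide. For $s\ge1$ consider the convex bodies
$$A_s=\{D(\cdot,y_0)\le sh\}\subset\overline\Omega,\qquad E_s=\{D(x_0,\cdot)\le sh\}\subset\overline\Lambda.$$
Each of the two convex functions vanishes somewhere. Hence $A_s$ and $E_s$ lie in dilates of $A_1$ and $E_1$ by the factor $s$.

The statement is symmetric in the two domains, so **we may assume $|E_1|\le|A_1|$**. Write $A=A_1$ and $E=E_{2N}$, and take $A'$ from Lemma 2. Then $x_0,x\in A$ and $y_0,y\in E$, and
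$$|E|\le(2N)^n|A|=(4N)^n|A'|.\tag{2}$$

**Case 1: $\phi>0$ on $A'$.** Let $z\in A'$ and let $w$ be a partner of $z$. By (1), for all $x'\in A$,
$$(w-y_0)\cdot(x'-z)\le D(x',y_0)\le h.$$
Lemma 2(a) shows that $|(w-y_0)\cdot(x'-x'')|\le Nh$ for all $x',x''\in A$. Using (1) again,
$$D(x_0,w)\le D(x_0,y_0)+(z-x_0)\cdot(w-y_0)\le(N+1)h.$$
Thus $w\in E\cap\{|\ell|\le Nh\}$, where $\ell(w):=(x-x_0)\cdot(w-y_0)$. By (2) and (F2),
$$|E|\le(4N)^n\kappa\,\big|E\cap\{|\ell|\le Nh\}\big|.$$
Lemma 2(b) now gives $\operatorname{osc}_E\ell\le Kh$. Since $\ell(y_0)=0$, we get $|\ell(y)|\le Kh$, as required.

**Case 2: $\phi(z)=0$ for some $z\in A'$.** We show that the four points lie within $C\sqrt h$ of one another, with $C$ independent of $\varepsilon$. For small $\varepsilon$, this case therefore cannot occur.

For $x'\in A$,
$$\phi(x')+\tfrac12|x'-z|^2+(z-y_0)\cdot(x'-z)=D(x',y_0)-D(z,y_0)\le h.$$
The first two terms are nonnegative, so Lemma 2(a) gives $|(z-y_0)\cdot(x'-z)|\le Nh$. It follows that $\phi(x')+\frac12|x'-z|^2\le(N+1)h$. These two bounds confine $A$ to a slab and a ball, and yield
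$$d:=\operatorname{diam}A\le C\sqrt h,\qquad |z-y_0|\,|A|\le Ch^{(n+1)/2},\qquad\phi(x_0)\le(N+1)h.\tag{3}$$

Let $H=\{w\in\overline\Lambda:\frac12|w-x_0|^2\le\lambda+h\}$. We claim that
$$H\cap B_{h/d}(y_0)\subset E.\tag{4}$$
Take $w$ in the left side. If $\psi(w)=0$, then $D(x_0,w)\le\phi(x_0)+h\le2Nh$. Otherwise $w$ has a partner $x'$. Put $s=\max\{1,D(x',y_0)/h\}$. Both $x'$ and $x_0$ lie in $A_s$, so $|x'-x_0|\le sd$. By (1),
$$D(x_0,w)=D(x_0,y_0)+(x'-x_0)\cdot(w-y_0)-D(x',y_0)\le h+sh-D(x',y_0)\le2h.$$
This proves (4).

The convex set $H$ contains $y_0$ and, by (F5), a ball of radius $r_0$. Shrink this ball towards $y_0$. Since $h/d\ge c\sqrt h$ and $h\le 1$, (4) shows that $E$ contains a ball of radius $c\sqrt h$. With (2) and (3), this gives
$$ch^{n/2}\le|E|\le C|A|\le Ch^{n/2}.$$
The lower bound on $|A|$ and (3) give $|z-y_0|\le C\sqrt h$. A convex set that contains a ball of radius $c\sqrt h$ has volume at least $ch^{(n-1)/2}$ times its diameter, so $\operatorname{diam}E\le C\sqrt h$. Hence $\operatorname{diam}(A\cup E)\le C\sqrt h$, as claimed. ∎

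## 5. The Hölder estimate

**Proposition 4.** *For each $\delta>0$ there is $c_\delta>0$ such that, if $(x_0,y_0)\in\Gamma$ and $|x_0-y_0|\ge\delta$, then*
$$D(x,y_0)\ge c_\delta|x-x_0|^K\quad(x\in\overline\Omega),\qquad D(x_0,y)\ge c_\delta|y-y_0|^K\quad(y\in\overline\Lambda).$$
*In particular, distinct partners have no other partners.*

*Proof.* By symmetry it suffices to prove the first inequality. Put $t_0=\min\{1,\varepsilon\delta^2/R^2\}$. Fix $y\in L(x_0)$, and let $y_t=y_0+t(y-y_0)$ for $0\le t\le1$. The convex set $L(x_0)$ contains $y_0$, and $\Psi\ge0$ on it. So for each $t>0$ we can choose a partner $x_t$ of $y_t$. Set
$$\beta(t)=D(x_0,y_t),\qquad q(t)=(x_t-x_0)\cdot(y_t-y_0)\le R^2t.$$
The function $\beta$ is continuous and convex. By (1),
$$D(x_t,y_0)=q(t)-\beta(t),\qquad \beta(s)-\beta(t)\ge(x_t-x_0)\cdot(y_s-y_t).$$
The second relation shows that $t\beta'(t)=q(t)$ wherever $\beta$ is differentiable.

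For $0<t\le t_0$, apply Proposition 3 with $(x_t,y_0,x_0,y_t)$ in place of $(x_0,y_0,x,y)$ and with $h=D(x_t,y_0)\le\varepsilon\delta^2$. It gives $q\le K(q-\beta)$, that is,
$$t\beta'(t)\ge(1+\alpha)\beta(t)\quad\text{for a.e. }t\in(0,t_0).$$
So $\beta(t)/t^{1+\alpha}$ is nondecreasing on $(0,t_0]$. As $\beta(t_0)\le R^2t_0$, we obtain
$$D(x_0,y_t)\le h(t):=R^2t_0\,(t/t_0)^{1+\alpha}\le\varepsilon\delta^2\qquad(0<t\le t_0).$$

Now let $x\in\overline\Omega$ and $t\in(0,t_0]$ satisfy $D(x,y_0)\le h(t)$. Proposition 3, applied to $(x_0,y_0,x,y_t)$, gives
$$t\,|(x-x_0)\cdot(y-y_0)|\le Kh(t).$$
This holds for every $y\in L(x_0)$, hence on a ball of radius $r_\delta$ by (F6). Since $\alpha/(1+\alpha)=1/K$,
$$|x-x_0|\le\frac{Kh(t)}{r_\delta\,t}=C_\delta\,h(t)^{1/K}.$$
Letting $h(t)$ decrease to $D(x,y_0)$ proves the claim when $D(x,y_0)\le h(t_0)$. Otherwise the claim follows from $|x-x_0|\le R$. ∎

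**Proposition 5.** *Let $(x_0,y_0)\in\Gamma$ with $x_0\ne y_0$. Then $\Phi$ is $C^{1,\alpha}$ in a ball of $\mathbb R^n$ about $x_0$. In that ball the maximizer $T(x)$ defining $\Phi(x)$ is unique, and $\nabla\Phi(x)=T(x)-x$.*

*Proof.* Put $\delta=\frac12|x_0-y_0|$. The only partner of $y_0$ is $x_0$, and $\Gamma$ is compact. So there is an open ball $W$ about $y_0$ such that $|z-w|\ge\delta$ whenever $(z,w)\in\Gamma$ and $w\in W$. Also, $y_0$ is the only maximizer for $\Phi(x_0)$. So there is a ball $O$ about $x_0$ such that all maximizers for points of $O$ lie in $W$.

Let $v=\psi+\frac12|\cdot|^2$, so that
$$\Phi(x)+\tfrac12|x|^2=\lambda+\max_{y\in\overline\Lambda}\big(x\cdot y-v(y)\big).\tag{5}$$
Take $x,x'\in O$ with maximizers $y,y'$, and put $w=\frac12(y+y')\in W\cap\overline\Lambda$. Comparing each maximizer with $w$ and adding,
$$\Delta:=v(y)+v(y')-2v(w)\le\tfrac12(x-x')\cdot(y-y').$$

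If $\psi(w)=0$, then $\Delta\ge\frac14|y-y'|^2\ge c|y-y'|^K$. Otherwise $w$ has a partner $z$, and Proposition 4 gives
$$\Delta=D(z,y)+D(z,y')\ge 2^{1-K}c_\delta|y-y'|^K.$$
In both cases $|y-y'|\le C_\delta|x-x'|^\alpha$. So $T$ is single-valued and $\alpha$-Hölder on $O$. It is a continuous selection of subgradients of the convex function (5), and hence it is the gradient of that function. ∎

## 6. Proof of the theorem

We first relate $U$ to $\Phi$.

If $x\in U\setminus\Lambda$, then $|x-y'|<|x'-y'|$ for some $(x',y')\in\operatorname{spt}\gamma$. Hence $\Phi(x)>\phi(x')\ge0$. In the other direction:
$$\text{if }x\in\Omega,\ \Phi(x)>0,\text{ and }x\text{ has a partner }y\ne x,\text{ then }x\in U.\tag{6}$$
To see this, let $x'=x-t(y-x)$ with $t>0$ small. This point lies in the open set $\Omega\cap\{\phi>0\}$, where the first marginal of $\gamma$ equals $f$. So $(x',y')\in\operatorname{spt}\gamma$ for some $y'$. By Proposition 5, $y'\to y$ as $t\to0$. Thus for small $t$,
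$$|x'-y'|^2-|x-y'|^2=2t\,(y-x)\cdot(y'-x)+t^2|y-x|^2>0,$$
which proves (6).

Consequently $U$ coincides with $\{\Phi>0\}$ in $\Omega\setminus\overline\Lambda$. By symmetry, $V$ coincides with $\{\Psi>0\}$ in $\Lambda\setminus\overline\Omega$.

### Part (a)

By the last statement, $\Psi=0$ on $(\partial V\cap\Lambda)\setminus\overline\Omega$, and hence on the closure of this set. So any $y_0\in\mathcal F_\Lambda\setminus\overline\Omega$ has a partner $x_0\in\overline\Omega$, and necessarily $x_0\ne y_0$. By Proposition 5, $\Psi$ is $C^{1,\alpha}$ in a full neighbourhood of $y_0$, with $\nabla\Psi(y_0)=x_0-y_0\ne0$.

By the implicit function theorem, near $y_0$ the set $M=\{\Psi=0\}$ is a $C^{1,\alpha}$ hypersurface, and it is the boundary of $\{\Psi>0\}$. Thus $\partial V\cap\Lambda=M\cap\Lambda$ near $y_0$.

### Part (b)

The open set $V$ contains $\Omega\cap\Lambda$, so $\partial V\cap\Lambda$ misses the open set $\Omega$. Hence
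$$\mathcal F_\Lambda\cap\Omega=\emptyset.\tag{7}$$
If $\Omega\cap\Lambda\ne\emptyset$, convexity gives $\overline\Omega\cap\overline\Lambda=\overline{\Omega\cap\Lambda}$. By (7), $\mathcal F_\Lambda\cap\overline\Omega\subset\partial(\Omega\cap\Lambda)$.

If $\Omega\cap\Lambda=\emptyset$, then $\overline\Omega\cap\overline\Lambda=\partial\Omega\cap\partial\Lambda$. In particular $\Lambda$ misses $\overline\Omega$, so $\Psi=0$ on all of $\mathcal F_\Lambda$. Suppose that $\partial\Omega$ is $C^1$ and $y\in\mathcal F_\Lambda\cap\overline\Omega$. A hyperplane separating the domains must be the tangent plane to $\partial\Omega$ at $y$. Let $\nu$ be the inner unit normal to $\Omega$ there.

For small $t>0$, the point $x=y+t\nu$ lies in $\Omega$, and its nearest point in $\overline\Lambda$ is $y$. As $\psi(y)=0$, the point $y$ is a maximizer for $\Phi(x)=\lambda-\frac12t^2>0$. So $x$ and $y$ are partners, contradicting Lemma 1.

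### Part (c)

Consider the compact set
$$Z=\{y\in\partial\Lambda:\ \psi(y)=0,\text{ and }y\text{ has a partner }x\text{ with }\phi(x)=0\}.$$
For such a pair $|x-y|=\rho>0$, so $x$ and $y$ have no other partners. It follows that $Z\cap\overline\Omega=\emptyset$, since a point $y\in\overline\Omega\cap\overline\Lambda$ with $\psi(y)=0$ is its own partner by (F1).

*The set $S$ is a closed subset of $Z$.* Let $y\in S$, with $x$ as in the definition of $S$. By (7), $y\notin\overline\Omega$, so $x\ne y$ and $\psi(y)=0$. Lemma 1 excludes (ii), so (i) holds. If $\phi(x)>0$, then (6) and the continuity of $T$ show that $U\cap\Omega$ coincides with $\Omega$ near $x$, contrary to (i). Hence $\phi(x)=0$ and $y\in Z$.

Thus $S$ is the set of $y\in Z\cap\mathcal F_\Lambda$ such that $(x,y)\in\operatorname{spt}\gamma$ for some $x$ satisfying (i). Condition (i) is closed in $x$, so $S$ is compact.

*The set $Z$ has finite measure.* Let $y\in Z$ have partner $x$, and put $e=x-y$. By Proposition 5, $\{\Psi=0\}$ is a $C^1$ hypersurface near $y$, with normal $e$ at $y$. By Lemma 1, $e$ is not an outer normal to $\Lambda$ at $y$.

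Suppose $e$ is an inner normal. Then $y'=y+te\in\Lambda$ for some $t\in(0,1)$. We have $\Psi(y')\ge\lambda-\frac12(1-t)^2\rho^2>0$, so $y'$ has a partner $x'$. By (1), $(x'-x)\cdot e\ge0$. Since $D(x',y')\le D(x,y')$ and $\phi(x)=0$,
$$0\ge|x'-y'|^2-|x-y'|^2=|x'-x|^2+2(1-t)\,(x'-x)\cdot e.$$
Hence $x'=x$. Then $x$ has the two partners $y$ and $y'$, which is impossible.

So the $C^1$ hypersurfaces $\{\Psi=0\}$ and $\partial\Lambda$ meet transversally at every point of $Z$. Near each such point their intersection is a $C^1$ manifold of dimension $n-2$ that contains the nearby points of $Z$. Since $Z$ is compact,
$$\mathcal H^{n-2}(S)\le\mathcal H^{n-2}(Z)<\infty.\qquad∎$$

## References

[C] L. A. Caffarelli, *Boundary regularity of maps with convex potentials*, Comm. Pure Appl. Math. 45 (1992), 1141–1151.

[CM] L. A. Caffarelli and R. J. McCann, *Free boundaries in optimal transport and Monge–Ampère obstacle problems*, Ann. of Math. 171 (2010), 673–730.

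[CL] S. Chen and J. Liu, *Regularity of free boundaries in optimal transportation*, arXiv:1911.10790.

[CLW1] S. Chen, J. Liu and X.-J. Wang, *Global regularity for the Monge–Ampère equation with natural boundary condition*, Ann. of Math. 194 (2021), 745–793.

[CLW2] S. Chen, J. Liu and X.-J. Wang, *$C^{2,\alpha}$ regularity of free boundaries in optimal transportation*, arXiv:1911.10503.

[F] A. Figalli, *The optimal partial transport problem*, Arch. Ration. Mech. Anal. 195 (2010), 533–560.

[FJ] A. Figalli and Y. Jhaveri, *Regularity properties of monotone measure-preserving maps*, arXiv:2305.09001.

[FM] L. Forzani and D. Maldonado, *Properties of the solutions to the Monge–Ampère equation*, Nonlinear Anal. 57 (2004), 815–829.

[I] E. Indrei, *Free boundary regularity in the optimal partial transport problem*, J. Funct. Anal. 264 (2013), 2497–2528. Statements are numbered as in arXiv:1210.3111.

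[IN] E. Indrei and L. Nurbekyan, *Regularity of shadows and the geometry of the singular set associated to a Monge–Ampère equation*, arXiv:1311.5865.

[JS] Y. Jhaveri and O. Savin, *On the regularity of optimal transports between degenerate densities*, arXiv:2105.04312.

[Sa] F. Santambrogio, *Optimal Transport for Applied Mathematicians*, Birkhäuser, 2015.
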